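\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\mconv}{mconv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Wmin}{\mathcal W^{\min}}
\newcommand{\ball}[1]{\overline{\mathbb B}_{#1}}
\newcommand{\free}{\partial^{\mathrm{free}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
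\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Free extreme points of the spin ball]{Levels and limits of free extreme points of the spin ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spin ball is the free spectrahedron whose coefficients are $g$ universal anticommuting self-adjoint unitaries. Evert and Passer found free extreme points of sizes four and six when $g=3$. We show that free extreme points of size $n\geq 2$ exist if and only if $(g-2)(n-2)\geq 2$. Moreover, for $g\geq3$, every point of the spin ball is a direct summand of a limit of free extreme points, so the $C^*$-envelope of the associated operator system is its maximal $C^*$-cover. For $g=3$ we determine the closure and the dimension of the set of free extreme points at each level. We also answer a question of Evert and Passer by showing that this operator system is not $1$-exact for $g\geq 3$, and we show that the scale needed to recover the spin ball from any one level lies between $\sqrt g/4$ and $\sqrt g$.
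\end{abstract}

\maketitle

\section{Introduction}

A dilation theorem is useful to the extent that the dilated operators obey more relations than the original ones. A contraction dilates to a unitary, for example, and the spectral theorem then applies. For a bounded free spectrahedron with real coefficients, every point dilates to a direct sum of free extreme points, and no further nontrivial dilation is possible \cite{EH}. To understand the dilation theory of such a set, one must therefore know how large its free extreme points are and which relations they satisfy.

We study these problems for the spin ball $\cD_{F^{[g]}}$, which is defined by the inequality $\sum F_i\otimes X_i\preceq I$ with universal anticommuting self-adjoint unitaries $F_1,\dots,F_g$. For $g=2$ it is the minimal matrix convex set over the disk \cite[Proposition 14.14]{HKMS}, so its free extreme points are the points of the circle. Evert and Passer showed that three variables behave differently. By a computer calculation in exact arithmetic, they found free extreme points of $\cD_{F^{[3]}}$ at levels $4$ and $6$ \cite[Theorem 2.9]{EP}, and they deduced that $\cD_{F^{[g]}}$ is not minimal for $g\geq3$ \cite[Corollary 3.9]{EP}. In Theorem \ref{thm:levels} we settle all pairs $(g,n)$: there is a free extreme point at level $n\geq2$ precisely when
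\[
(g-2)(n-2)\geq 2 .
\]
Thus every level $n\geq4$ occurs in three variables, level $3$ first occurs in four variables, and level $2$ never occurs. The examples are explicit and are verified by hand.

A minimal matrix convex set has commuting free extreme points. The spin ball turns out to be at the opposite extreme. Theorem \ref{thm:dense} shows that for $g\geq3$, \textit{every} point of $\cD_{F^{[g]}}$ is a direct summand of a limit of free extreme points. Consequently, the free extreme points satisfy no polynomial identity or norm inequality that does not already hold on the whole set. In three variables, Theorem \ref{thm:closure} identifies the closure of the free extreme points at level $n$ by a single rank condition and counts their parameters exactly; there are about $\frac78n^2$ up to unitary equivalence.

Evert and Passer also asked whether the operator system of $\cD_{F^{[3]}}$ is $1$-exact \cite[Question 2]{EP}, and observed that a negative answer would considerably strengthen their theorem. Theorem \ref{thm:exact} gives the negative answer for all $g\geq 3$. Hence $\cD_{F^{[g]}}$ stays a fixed distance away from the matrix convex hull of each of its levels. Theorem \ref{thm:scale} determines the corresponding dilation scale within a factor of $4$.

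Several earlier results are close to ours. As noted in \cite{EP}, points of $\cD_{F^{[3]}}(n)$ correspond to states on $\CC^2\otimes\CC^n$ with positive partial transpose (PPT). Our three-variable coordinates come from Woronowicz's work on this subject \cite{Wor}, and our first example is an operator-valued version of P.~Horodecki's entangled $2\times4$ state \cite{Hor}. That state is a classical extreme point of the PPT states \cite{AGKL}; see \cite{CD} for entangled $2\times n$ PPT states of prescribed ranks, and \cite{Hil} for related separability problems in low dimensions. Recently, free extreme points of unbounded size were found for the maximal matrix convex set over the ball by Netzer \cite{Net}. That set strictly contains the spin ball. Free extreme points of free polyhedra are studied in \cite{EG,NetPoly}.

After fixing notation, we determine the levels in Section \ref{sec:levels}. Section \ref{sec:limits} treats limits of free extreme points, and Section \ref{sec:opsys} contains the consequences for operator systems, along with two questions that we leave open.

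\subsection{Preliminaries and notation}

We write $SM_n^g$ for the $g$-tuples of self-adjoint complex $n\times n$ matrices, $\mconv$ for the matrix convex hull, and $[g]=\{1,\dots,g\}$. The minimal matrix convex set over the closed unit ball $\ball g\subseteq\RR^g$ is $\Wmin(\ball g)=\mconv(\ball g)$. It consists of the finite sums $\sum_l u^{(l)}E_l$ with $u^{(l)}\in\ball g$, $E_l\succeq0$ and $\sum_l E_l=I$.

\begin{definition}
For $g\geq2$, let $F=F^{[g]}=(F_1,\dots,F_g)$ be the tuple of \cite[Definition 2.1]{EP}. Its entries are pairwise anticommuting real symmetric unitaries of size $2^{g-1}$, and the ordered products $F_J=\prod_{i\in J}F_i$, $J\subseteq[g]$, form a basis of $\cA=C^*(F)$. Set
\[
\Lambda(X)=\sum_{i=1}^gF_i\otimes X_i,\qquad L(X)=I-\Lambda(X).
\]
The \textbf{spin ball} is $\cD_F=\bigcup_n\cD_F(n)$, where $\cD_F(n)=\{X\in SM_n^g:L(X)\succeq0\}$.
\end{definition}

Since $L(X)\in\cA\otimes M_n$, we may replace $F$ by its image in any faithful representation of $\cA$. We also apply $\Lambda$ to tuples of rectangular matrices. The following facts are \cite[Corollaries 2.6 and 2.7, Proposition 2.14]{EP}.
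\begin{enumerate}
\item[(F1)] $\cD_F$ is invariant under orthogonal transformations of the $g$ coordinates. In particular, $X\in\cD_F$ if and only if $\|\Lambda(X)\|\leq1$.
\item[(F2)] If $(X,Y)\in\cD_{F^{[g+1]}}$, then $X\in\cD_{F^{[g]}}$. If $X\in\cD_{F^{[g]}}$, then $(X,0)\in\cD_{F^{[g+1]}}$.
\item[(F3)] Every $X\in\cD_F$ satisfies $\sum X_i^2\preceq I$.
\end{enumerate}

\begin{definition}
A tuple $X$ of bounded self-adjoint operators with $L(X)\succeq0$ is \textbf{maximal} if every self-adjoint dilation
\begin{equation}\label{eq:dilation}
Y_i=\begin{bmatrix}X_i&\Gamma_i^*\\ \Gamma_i&*\end{bmatrix},\qquad L(Y)\succeq0,
\end{equation}
has $\Gamma=0$. A \textbf{free extreme point} is an irreducible maximal tuple of matrices, and $\free\cD_F$ denotes the set of these.
\end{definition}

This agrees with the definition by matrix convex combinations \cite[Theorem 1.1]{EHKM}. A maximal matrix tuple is unitarily equivalent to a direct sum of free extreme points. Positivity of $L(Y)$ in \eqref{eq:dilation} forces
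\begin{equation}\label{eq:kill}
\Lambda(\Gamma)\ker L(X)=0 .
\end{equation}
This leads to the standard test for maximality \cite[Lemma 2.1]{EH}, which we need in homogeneous form. For a $(g+1)$-tuple $\widehat X=(\widehat X_0,\dots,\widehat X_g)$, put $\widehat L(\widehat X)=I\otimes\widehat X_0-\sum_{i\geq1}F_i\otimes\widehat X_i$.

\begin{lemma}\label{lem:test}
Let $\widehat X$ be a tuple of self-adjoint operators on $H$ such that $\widehat L(\widehat X)\succeq0$ and $\widehat X_0$ is positive and invertible. Let $X_i=\widehat X_0^{-1/2}\widehat X_i\widehat X_0^{-1/2}$, $i\in[g]$, be its normalization. Consider the equation
\begin{equation}\label{eq:test}
\widehat L(\gamma)\ker\widehat L(\widehat X)=0
\end{equation}
for a tuple $\gamma=(\gamma_0,\dots,\gamma_g)$ of bounded functionals on $H$, and call the solutions $\gamma=\rho\widehat X$, $\rho\in H^*$, trivial. If all solutions are trivial, then $X$ is maximal. The converse holds if $\dim H<\infty$.
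\end{lemma}

\begin{proof}
For invertible $R$, the substitution $\widehat X\mapsto R^*\widehat XR$, $\gamma\mapsto\gamma R$ preserves solutions and trivial solutions, so we may assume $\widehat X_0=I$. After subtracting $\gamma_0\widehat X$, the condition says that $\Lambda(\gamma)\ker L(X)=0$ has no nonzero solution $(\gamma_1,\dots,\gamma_g)$. In that case, composing \eqref{eq:kill} with functionals gives $\Gamma=0$. Conversely, if $\dim H<\infty$ and $\gamma\neq0$ is a solution, then $L(X)\succeq\eps^2\Lambda(\gamma)^*\Lambda(\gamma)$ for small $\eps>0$. So $\left[\begin{smallmatrix}X&\eps\gamma^*\\ \eps\gamma&0\end{smallmatrix}\right]$ is a nontrivial dilation in $\cD_F$.
\end{proof}

\section{Levels}\label{sec:levels}

Equation \eqref{eq:test} becomes much simpler after stereographic projection. Given self-adjoint operators $T_1,\dots,T_{g-1}$ and $C\succeq0$, let
\[
\widehat X=\left(\tfrac12(C+I),\,T_1,\dots,T_{g-1},\,\tfrac12(C-I)\right).
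\]
Its normalization is
\begin{equation}\label{eq:stereo}
X_j=2(C+I)^{-1/2}T_j(C+I)^{-1/2}\quad(j<g),\qquad X_g=(C-I)(C+I)^{-1}.
\end{equation}
We call $(T,C)$ the \textbf{stereographic coordinates} of $X$. The tuples $X$ and $(T,C)$ generate the same unital $C^*$-algebra. Every $X\in\cD_F$ with $I-X_g$ invertible has unique stereographic coordinates, and they depend continuously on $X$. Since $\widehat X_0-\widehat X_g=I$, all solutions of \eqref{eq:test} are trivial if and only if the only solution with $\gamma_0=\gamma_g$ is zero.

\begin{remark}\label{rem:chart}
Let $X\in\cD_F(n)$, and suppose that $(\sum u_iX_i)\xi=\xi$ for unit vectors $u\in\RR^g$ and $\xi\in\CC^n$. By (F3), $\sum\|X_i\xi-u_i\xi\|^2\leq1-2+1=0$, so $\xi$ is a joint eigenvector with eigenvalue $u$. This happens for at most $n$ vectors $u$, and for none if $X$ is irreducible and $n\geq2$. Thus irreducible points above level one have stereographic coordinates, and every point has them after an orthogonal transformation.
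\end{remark}

\subsection{Three variables}

For $g=3$, the tuple $F$ is unitarily equivalent to $P\oplus\overline P$, where
\[
P=\left(\begin{bmatrix}0&1\\1&0\end{bmatrix},\begin{bmatrix}0&i\\-i&0\end{bmatrix},\begin{bmatrix}1&0\\0&-1\end{bmatrix}\right).
\]
With $B=T_1+iT_2$, we have
\begin{equation}\label{eq:blocks}
\widehat L(\widehat X)=\begin{bmatrix}I&-B\\-B^*&C\end{bmatrix}\oplus\begin{bmatrix}I&-B^*\\-B&C\end{bmatrix}.
\end{equation}
This is positive exactly when there are operators $v$ and $w$ with
\begin{equation}\label{eq:moment}
C=B^*B+vv^*=BB^*+ww^* .
\end{equation}
The case in which $v$ and $w$ are vectors, including the role of linear relations among $v$, $w$, $Bv$ and $B^*w$, goes back to \cite{Wor}.

\begin{proposition}\label{prop:four}
Suppose that \eqref{eq:moment} holds with $v$ and $w$ bounded below, and let $X$ be given by \eqref{eq:stereo}. If the operator
\[
M=\begin{bmatrix}v&w&Bv&B^*w\end{bmatrix}
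\]
is injective, then $X$ is maximal. In finite dimensions the converse holds.
\end{proposition}

\begin{proof}
The two blocks of \eqref{eq:blocks} have kernels $\{(Bf,f):v^*f=0\}$ and $\{(B^*f,f):w^*f=0\}$. Let $\gamma_0=\gamma_3$, and put $\beta=\gamma_1+i\gamma_2$, $\beta'=\gamma_1-i\gamma_2$ and $\chi=2\gamma_0$. Then \eqref{eq:test} says that $\beta$ and $\chi-\beta'B$ vanish on $\ker v^*$, while $\beta'$ and $\chi-\beta B^*$ vanish on $\ker w^*$. Equivalently, there are vectors $a,b,a',b'$, necessarily unique, with
\[
\beta^*=va,\qquad\beta'^*=wb,\qquad\chi^*=B^*wb+va'=Bva+wb'.
\]
So the solutions with $\gamma_0=\gamma_3$ are in bijection with the vectors $(a',-b',-a,b)\in\ker M$. Now apply Lemma \ref{lem:test}.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $n\geq4$, and let $S$ be an invertible operator on $H$. Define $B$ on $\CC^n\otimes H$ by $B(e_j\otimes\xi)=e_{j+1}\otimes\xi$, where $e_{n+1}=0$, and define $v,w:H\to\CC^n\otimes H$ by
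\[
v=e_1\otimes S+e_n\otimes(I+S^*S)^{1/2},\qquad w=e_1\otimes(I+SS^*)^{1/2}+e_n\otimes S^* .
\]
Then \eqref{eq:moment} holds with $C=B^*B+vv^*$. The resulting triple $X(S)$ is maximal, and the unital $C^*$-algebra it generates is $M_n(C^*(S))$.
\end{proposition}

\begin{proof}
The identity $S(I+S^*S)^{1/2}=(I+SS^*)^{1/2}S$ gives
\[
vv^*-ww^*=(e_ne_n^*-e_1e_1^*)\otimes I=BB^*-B^*B,
\]
which is \eqref{eq:moment}. Both $v$ and $w$ are bounded below. The operators $Bv=e_2\otimes S$ and $B^*w=e_{n-1}\otimes S^*$ are injective, and the indices $1,2,n-1,n$ are distinct. So $M$ is injective provided that $va+wb=0$ implies $a=b=0$. The two components of that equation give
\[
\|Sa\|^2=\|b\|^2+\|S^*b\|^2,\qquad\|S^*b\|^2=\|a\|^2+\|Sa\|^2,
\]
and adding these yields $a=b=0$. Hence $X(S)$ is maximal. Finally, $B$ generates $M_n\otimes I$, and the $(n,n)$ and $(1,n)$ entries of $C$ are $I+S^*S$ and $S(I+S^*S)^{1/2}$, from which we recover $S$.
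\end{proof}

\begin{remark}
For $n=4$ and a scalar $S>0$, the blocks of \eqref{eq:blocks} are, up to normalization and signs, the state of \cite{Hor} and its partial transpose. For every $n\geq4$ and scalar $S>0$, the conjugate-linear involution $e_j\mapsto e_{n+1-j}$ exchanges $B$ with $B^*$ and $v$ with $w$. It therefore commutes with $T_1$, $T_2$ and $C$, so $X(S)$ is unitarily equivalent to a real tuple.
\end{remark}

\subsection{Four or more variables}

Proposition \ref{prop:shift} needs four distinct indices. An extra variable makes room for a smaller example.

\begin{proposition}\label{prop:three}
Let $(h_1,h_2,h_3)=(-1,0,1)$, $b_1=b_2=\frac{\sqrt5-1}2$ and $b_3=\sqrt2-1$. With indices read modulo $3$, define operators on $\CC^3$ by
\[
Be_{j+1}=b_je_j,\qquad T_1+iT_2=B,\qquad T_3e_j=h_je_j,\qquad C=I+T_3^2 .
\]
Then the tuple with stereographic coordinates $(T,C)$ is a free extreme point of $\cD_{F^{[4]}}$.
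\end{proposition}

\begin{proof}
The tuple is irreducible because $T_3$ has distinct eigenvalues and $B$ permutes the eigenspaces cyclically. As $\cA\cong M_4$, we may take $F_j=P_1\otimes P_j$ for $j\leq3$ and $F_4=P_3\otimes I_2$. Then
\[
\widehat L(\widehat X)=\begin{bmatrix}I&-N\\-N&I_2\otimes C\end{bmatrix},\qquad N=\begin{bmatrix}T_3&B\\B^*&-T_3\end{bmatrix}.
\]
Let $s_j=\pm1$ be the sign of $h_j-h_{j+1}$. The weights satisfy $1-b_j^2=b_j|h_j-h_{j+1}|$. The plane spanned by $(e_j,0)$ and $(0,e_{j+1})$ reduces $N$ and $I_2\otimes C-N^2$, which act on it by
\[
N_j=\begin{bmatrix}h_j&b_j\\b_j&-h_{j+1}\end{bmatrix}\qquad\text{and}\qquad(1-b_j^2)\begin{bmatrix}1&-s_j\\-s_j&1\end{bmatrix},
\]
respectively. Hence $\widehat L(\widehat X)\succeq0$, and its kernel is spanned by the three vectors $(Nf_j,f_j)$, where $f_j=(e_j,s_je_{j+1})$.

Let $\gamma$ solve \eqref{eq:test} with $\gamma_0=\gamma_4$. Put $\chi=2\gamma_0$, $\eta=\gamma_3$ and
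\[
\nu=\begin{bmatrix}\eta&\gamma_1+i\gamma_2\\\gamma_1-i\gamma_2&-\eta\end{bmatrix},
\]
and write $\chi_j=\chi(e_j)$, $\eta_j=\eta(e_j)$. The equations are $\nu f_j=0$ and $(I_2\otimes\chi)f_j=\nu Nf_j$. By the first, the restriction of $\nu$ to the $j$th plane is
\begin{equation}\label{eq:nu}
\begin{bmatrix}\eta_j\\s_j\eta_{j+1}\end{bmatrix}\begin{bmatrix}1&-s_j\end{bmatrix}.
\end{equation}
Since $\left[\begin{smallmatrix}1&-s_j\end{smallmatrix}\right]N_j\left[\begin{smallmatrix}1\\s_j\end{smallmatrix}\right]=h_j+h_{j+1}$, the second equation becomes
\[
\chi_j=(h_j+h_{j+1})\eta_j,\qquad\chi_{j+1}=(h_j+h_{j+1})\eta_{j+1}.
\]
Comparing the two expressions for $\chi_j$ gives $(h_{j+1}-h_{j-1})\eta_j=0$. Thus $\eta=\chi=0$, and $\nu=0$ by \eqref{eq:nu}. So $\gamma=0$, and Lemma \ref{lem:test} applies.
\end{proof}

\begin{lemma}\label{lem:pad}
If $X\in\free\cD_{F^{[g]}}$, then $(X,0)\in\free\cD_{F^{[g+1]}}$.
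\end{lemma}

\begin{proof}
Represent $F^{[g]}$ by the first $g$ entries of $F^{[g+1]}$, so that $L(X,0)=L(X)$. In a dilation \eqref{eq:dilation} of $(X,0)$, we have $\Gamma_1=\dots=\Gamma_g=0$ by (F2) and the maximality of $X$. By \eqref{eq:kill}, $F_{g+1}\otimes\Gamma_{g+1}$ annihilates $\ker L(X)$. Multiplying on the left by $F_1F_{g+1}\otimes I$ shows that $F_1\otimes\Gamma_{g+1}$ does too. Lemma \ref{lem:test}, applied to $X$, now gives $\Gamma_{g+1}=0$.
\end{proof}

\begin{theorem}\label{thm:levels}
For $g,n\geq2$, the following are equivalent.
\begin{enumerate}
\item $\cD_{F^{[g]}}$ has a free extreme point at level $n$.
\item $\cD_{F^{[g]}}$ and $\Wmin(\ball g)$ differ at level $n$.
\item $(g-2)(n-2)\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) means that $g\geq3$ and $n\geq4$, or that $g\geq4$ and $n=3$. So (3) implies (1) by Proposition \ref{prop:shift} with $H=\CC$ and $S=1$, Proposition \ref{prop:three}, and Lemma \ref{lem:pad}. A point of $\Wmin(\ball g)$ dilates to a diagonal tuple in $\cD_F$. If the point is maximal, its entries therefore commute, and so (1) implies (2).

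It remains to show that $\cD_{F^{[g]}}(n)\subseteq\Wmin(\ball g)$ when (3) fails. For $g=2$ this is \cite[Proposition 14.14]{HKMS}. Let $g=3$, $n\leq3$ and $X\in\cD_F(n)$. The matrix $I-\sum P_i\otimes X_i$ and its partial transpose $I-\sum\overline{P_i}\otimes X_i$ are both positive. For $n\leq 3$, such a matrix is a sum of tensor products of positive matrices \cite{Wor,HHH}. That is,
\[
I-\sum_iP_i\otimes X_i=\sum_l\Big(I-\sum_iu_i^{(l)}P_i\Big)\otimes E_l,\qquad u^{(l)}\in\ball3,\quad E_l\succeq0 .
\]
Comparing coefficients gives $\sum E_l=I$ and $X=\sum u^{(l)}E_l$.

Finally, let $g\geq4$ and $X\in\cD_F(2)$. The traceless self-adjoint $2\times2$ matrices have real dimension three. After an orthogonal transformation, we may thus assume that $X=(X',t_4I,\dots,t_gI)$ with $X'\in SM_2^3$. Anticommutation gives $\Lambda(X)^2=\Lambda(X',0)^2+|t|^2I$. By (F1) and the previous case, $X'\in r\cD_{F^{[3]}}(2)\subseteq r\Wmin(\ball3)$, where $r=(1-|t|^2)^{1/2}$. So $X$ is a matrix convex combination of points $(ru,t)\in\ball g$.
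\end{proof}

\section{Limits}\label{sec:limits}

We now show that an interior point of the spin ball can be dilated to a maximal point with arbitrarily small off-diagonal blocks. The idea is to couple it weakly to a fixed boundary point $G$, which has two features. Its kernel can be preserved under small perturbations, and its equations \eqref{eq:kill} are linearly dependent. After the coupling, this dependence turns into a constraint on the interior point. Throughout, $\cA'=\spn\{F_J:J\neq[g]\}$.

\begin{lemma}\label{lem:gadget}
Let $g\geq3$. There are a point $G\in\cD_F(d)$ with $d<2^g$ and a unitary $\begin{bmatrix}\kappa&\kappa_\perp\end{bmatrix}\in\cA\otimes M_d$, with first column $\kappa\in\cA\otimes M_{d\times1}$, such that $\ker L(G)$ is the range of $\kappa$ and
\begin{equation}\label{eq:gadget}
\{\Lambda(\beta)\kappa:\beta\in M_{1\times d}^g\}=\cA',\qquad\{\kappa^*\Lambda(Z)\kappa:Z\in M_d^g\}=\cA .
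\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=\{J\subseteq[g]:|J|\leq g-2\}$ and $d=|\Omega|$. Join two members of $\Omega$ if they differ in one element. This graph is connected and has an edge. By the Perron--Frobenius theorem, the largest eigenvalue $\lambda>0$ of its adjacency matrix $A$ is simple and has a unit eigenvector $c$ with all $c_J>0$.

Write $J\triangle i$ for the symmetric difference of $J$ and $\{i\}$, and define signs by $F_iF_J=\sigma_{i,J}F_{J\triangle i}$. On $\CC^\Omega$, set $G_ie_J=\lambda^{-1}\sigma_{i,J}\,e_{J\triangle i}$, where $e_{J'}=0$ for $J'\notin\Omega$. Since $F_i^2=I$, we have $\sigma_{i,J\triangle i}=\sigma_{i,J}$, so $G_i$ is self-adjoint. The unitary $U=\sum_{J\in\Omega}F_J\otimes e_Je_J^*$ satisfies $\Lambda(G)U=U(I\otimes\lambda^{-1}A)$. Hence $L(G)\succeq0$, and its kernel is the range of
\[
\kappa=U(I\otimes c)=\sum_{J\in\Omega}c_JF_J\otimes e_J .
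\]
Completing $c$ to an orthonormal basis gives $\kappa_\perp$ in the same way.

Since no $c_J$ vanishes, the first set in \eqref{eq:gadget} is $\spn\{F_iF_J:i\in[g],\,J\in\Omega\}$. It equals $\cA'$, because $\Omega$ contains the singletons and so the sets $J\triangle i$ are exactly the proper subsets of $[g]$. The second set is $\sum_{J\in\Omega}F_J^*\cA'$, which contains $\cA'+F_1\cA'=\cA$.
\end{proof}

\begin{proposition}\label{prop:couple}
Let $g\geq3$, and let $X\in SM_n^g$ satisfy $L(X)\succ0$. For all small $\eps>0$, there is a dilation $Y_\eps\in\cD_F$ of $X$, of size at most $4^gn$, such that every dilation $W\in\cD_F$ of $Y_\eps$ has the form
\[
W=\begin{bmatrix}X&O(\eps)\\O(\eps)&*\end{bmatrix}.
\]
The bounds are in operator norm, with constants independent of $\eps$ and $W$.
\end{proposition}

\begin{proof}
Let $H=\bigoplus_{J\neq[g]}\CC^n$, with coordinate maps $\pi_J:H\to\CC^n$. Tensor the objects $G,\kappa,\kappa_\perp$ of Lemma \ref{lem:gadget} with $I_H$, keeping their names. By \eqref{eq:gadget}, there are $\beta_i:\CC^d\otimes H\to\CC^n$ with
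\begin{equation}\label{eq:beta}
\Lambda(\beta)\kappa=\sum_{J\neq[g]}F_J\otimes\pi_J .
\end{equation}
We take
\[
Y_\eps=\begin{bmatrix}X&\eps\beta\\\eps\beta^*&G+Z\end{bmatrix}
\]
for a self-adjoint tuple $Z$ to be chosen. Its size is $n+d(2^g-1)n\leq4^gn$. With $t=\eps^2$, the Schur complement of $L(X)$ in $L(Y_\eps)$ is
\[
R(t,Z)=L(G)-\Lambda(Z)-t\,\Lambda(\beta)^*L(X)^{-1}\Lambda(\beta).
\]
Let $R_{11}=\kappa^*R\kappa$, $R_{21}=\kappa_\perp^*R\kappa$ and $R_{22}=\kappa_\perp^*R\kappa_\perp$. All of these are matrices over $\cA$. At $(t,Z)=(0,0)$ we have $R_{11}=0$, $R_{21}=0$ and $R_{22}\succ0$. Hence
\[
\Phi(t,Z)=R_{11}-R_{21}^*R_{22}^{-1}R_{21}
\]
is a smooth map, defined near $(0,0)$, into the self-adjoint part of $\cA\otimes B(H)$. It vanishes at $(0,0)$, where its partial derivative in $Z$ is $Z\mapsto-\kappa^*\Lambda(Z)\kappa$. This derivative is surjective, as one sees by tensoring the second identity of \eqref{eq:gadget} with $B(H)$ and taking self-adjoint parts. The implicit function theorem gives $Z=Z(t)=O(t)$ with $\Phi(t,Z(t))=0$.

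For this choice and small $\eps$, we have $R\succeq0$, so $Y_\eps\in\cD_F$. Moreover $R\kappa_\eps=0$, where $\kappa_\eps=\kappa-\kappa_\perp R_{22}^{-1}R_{21}=\kappa+O(\eps^2)$. Therefore
\[
L(Y_\eps)\begin{bmatrix}\eps L(X)^{-1}\Lambda(\beta)\kappa_\eps\\\kappa_\eps\end{bmatrix}=0 .
\]

Now let $W\in\cD_F$ dilate $Y_\eps$, and split its lower left block as $\begin{bmatrix}\Gamma&\Gamma'\end{bmatrix}$ according to the blocks of $Y_\eps$. We must show that $\Gamma=O(\eps)$. By (F3), all $\Gamma_i$ and $\Gamma_i'$ are contractions. Set $m=\Lambda(\Gamma)L(X)^{-1}=\sum_{J\subseteq[g]}F_J\otimes m_J$. Then \eqref{eq:kill} gives
\begin{equation}\label{eq:key}
\eps\,m\,\Lambda(\beta)\kappa+\Lambda(\Gamma')\kappa=O(\eps^2).
\end{equation}
Extracting the coefficient of a given $F_J$ amounts to applying a fixed functional on $\cA$, so it is bounded independently of the matrix sizes. The coefficient of $F_{[g]}$ in $\Lambda(\Gamma')\kappa$ is zero by \eqref{eq:gadget}. By \eqref{eq:beta}, its coefficient in $m\Lambda(\beta)\kappa$ is $\sum_{J\neq[g]}\pm m_{[g]\setminus J}\,\pi_J$. So \eqref{eq:key} yields $m_J=O(\eps)$ for all $J\neq\emptyset$. Finally, the coefficient of $F_\emptyset=I$ in the identity $mL(X)=\Lambda(\Gamma)$ gives $m_\emptyset=\sum_im_{\{i\}}X_i=O(\eps)$. Thus $\Lambda(\Gamma)=mL(X)=O(\eps)$, and $\Gamma=O(\eps)$.
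\end{proof}

\begin{theorem}\label{thm:dense}
Let $g\geq3$ and $X\in\cD_{F^{[g]}}(n)$. There are $N\leq2(g+1)4^gn$ and $Z\in\cD_{F^{[g]}}(N-n)$, absent if $N=n$, such that $X\oplus Z$ is a limit of free extreme points at level $N$.
\end{theorem}

\begin{proof}
For fixed $N$, the points $X$ with this property form a compact set. It is therefore enough to treat a dense subset of $\cD_F(n)$, and we assume that $X$ is irreducible and $L(X)\succ0$.

By \cite[Theorem 1.3]{EH}, a point of size $k$ in a bounded free spectrahedron that is closed under complex conjugation dilates to a maximal point of size at most $2(g+1)k$. Dilate the points $Y_\eps$ of Proposition \ref{prop:couple} in this way, and write the result as $W_\eps=U_\eps^*\big(\bigoplus_lW_\eps^{(l)}\big)U_\eps$, with $U_\eps$ unitary and each $W_\eps^{(l)}$ free extreme. Along a sequence $\eps\to0$, the number and sizes of the summands are constant, $U_\eps$ converges, and each $W_\eps^{(l)}$ converges to some $W^{(l)}$. By Proposition \ref{prop:couple}, $X$ is a direct summand of $\lim W_\eps\cong\bigoplus_lW^{(l)}$. Since $X$ is irreducible, some $W^{(l)}$ is unitarily equivalent to $X$ or to a tuple $X\oplus Z$.
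\end{proof}

\subsection{The closure in three variables}

For $g=3$ the limits can be described exactly. Here $F$ has size $4$, so the equation $\Lambda(\gamma)\ker L(X)=0$ imposes $4\dim\ker L(X)$ linear conditions on $3n$ unknowns. A free extreme point must therefore satisfy $\dim\ker L(X)\geq3n/2$; this is the rank-nullity count of \cite{EEHK}. We show that, up to closure, there is no other restriction.

\begin{definition}
The \textbf{type} of a point of $\cD_{F^{[3]}}(n)$ with stereographic coordinates is $(p,q)=(\rank(C-B^*B),\,\rank(C-BB^*))$.
\end{definition}

By \eqref{eq:blocks}, $\dim\ker L(X)=2n-p-q$. The positive matrices $C-B^*B$ and $C-BB^*$ have the same trace, so $p=0$ if and only if $q=0$. In that case $B$ is normal and $C=B^*B$, so $X$ is reducible unless $n=1$.

\begin{theorem}\label{thm:closure}
Let $n\geq4$.
\begin{enumerate}
\item The closure of $(\free\cD_{F^{[3]}})(n)$ is $\{X\in\cD_{F^{[3]}}(n):\dim\ker L(X)\geq3n/2\}$.
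\item Free extreme points of type $(p,q)$ exist at level $n$ if and only if $p,q\geq1$ and $p+q\leq n/2$. Their unitary equivalence classes then form a manifold of real dimension $2n(p+q)-p^2-q^2+1$.
\end{enumerate}
The largest of these dimensions is $2nr-\lceil r^2/2\rceil+1$, where $r=\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
The conditions on $(p,q)$ are necessary by the preceding discussion. Fix such a pair. Let $\cV$ be the space of triples $(B,v,w)\in M_n\times M_{n\times p}\times M_{n\times q}$, and let $\cN$ be the zero set of
\[
\mu(B,v,w)=BB^*+ww^*-B^*B-vv^* .
\]
Each triple in $\cN$ determines a point of $\cD_F(n)$ through \eqref{eq:moment} and \eqref{eq:stereo}. Let $\cG\subseteq\cN$ consist of the triples for which $M$ is injective and $(B,B^*,C)$ is irreducible. By Proposition \ref{prop:four}, $\cG$ maps onto the free extreme points of type $(p,q)$. We claim that $\cG$ is dense in $\cN$.

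Let $\cV^s\subseteq\cV$ be the set on which the block matrix $[v^*B^{i+j}w]_{i,j=0}^{n-1}$ has rank $n$. Equivalently, the range of $w$ is cyclic for $B$ and the range of $v$ is cyclic for $B^*$. We first show that $\cN^s=\cN\cap\cV^s$ is connected and dense in $\cN$. Use $(B,v^*,w)$ as complex coordinates on $\cV$, and let $R\in GL_n$ send this triple to $(RBR^{-1},v^*R^{-1},Rw)$. The moment map of this action is $\mu$. By the Kempf--Ness theorem in its topological form \cite{KN,Schw}, the algebraic quotient map $\cV\to\cV/\!/GL_n$ induces a homeomorphism $\cN/U(n)\to\cV/\!/GL_n$ in the Euclidean topologies. The set $\cV^s$ is Zariski open, and it contains the triple
\begin{equation}\label{eq:base}
Be_j=e_{j+1}\ \ (e_{n+1}=0),\qquad v=\begin{bmatrix}e_n&0&\cdots&0\end{bmatrix},\qquad w=\begin{bmatrix}e_1&0&\cdots&0\end{bmatrix}.
\end{equation}
So $\cV^s$ is connected and dense, and the same is true of its image in $\cV/\!/GL_n$. As $\cV^s$ is defined by invariant polynomials, it is the full preimage of that image. Hence $\cN^s/U(n)$ is connected and dense in $\cN/U(n)$. Since $U(n)$ is connected and the orbit map is open, $\cN^s$ is connected and dense in $\cN$.

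If a self-adjoint matrix $A$ is orthogonal to the range of the derivative of $\mu$ at a point of $\cV^s$, then varying $B$ and $w$ gives $AB=BA$ and $Aw=0$, so $A=0$. Thus $\mu$ is a submersion on $\cV^s$, and $\cN^s$ is a connected real analytic manifold of dimension $n^2+2n(p+q)$.

Each of the two conditions defining $\cG$ is the nonvanishing of a real polynomial, namely a sum of squared moduli of minors. If such a polynomial is nonzero somewhere on $\cN$, then it is nonzero somewhere on $\cN^s$, and hence on a dense open subset of $\cN^s$. So it suffices to satisfy the two conditions separately on $\cN$. The triple \eqref{eq:base} lies in $\cN$ and is irreducible.

To make $M$ injective, put $k=p+q$. We may assume $n=2k$, since we can pad with zeros. Let $U$ be the cyclic permutation matrix of size $k$, and let $\Sigma=qI_p\oplus(-pI_q)$. As $\Sigma$ has trace zero, there is a positive definite diagonal $D$ with $UD^2U^*-D^2=\Sigma$. For $R\in U(p,q)$, write $|\Sigma|^{1/2}R=\begin{bmatrix}v_0&w_0\end{bmatrix}$ with blocks of $p$ and $q$ columns, so that $v_0v_0^*-w_0w_0^*=\Sigma$. Then
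\[
B=\begin{bmatrix}0&UD\\D&0\end{bmatrix},\qquad v=\begin{bmatrix}v_0\\0\end{bmatrix},\qquad w=\begin{bmatrix}w_0\\0\end{bmatrix}
\]
is a triple in $\cN$, and $M=\begin{bmatrix}v_0&w_0\end{bmatrix}\oplus D\begin{bmatrix}v_0&U^*w_0\end{bmatrix}$. The determinant of $\begin{bmatrix}v_0&U^*w_0\end{bmatrix}$ is a nonzero complex polynomial in $R\in M_k$. The real form $U(p,q)$ is Zariski dense in $GL_k$, so this determinant is nonzero for some $R\in U(p,q)$. This proves the claim.

For (1), the set on the right is closed and contains the free extreme points. Let $X$ belong to it. Both sides are invariant under orthogonal transformations, so by Remark \ref{rem:chart} we may assume that $X$ has stereographic coordinates. Its type satisfies $p+q\leq n/2$. If $p,q\geq1$, then $X$ comes from a triple in the corresponding $\cN$. If the type is $(0,0)$, it comes from the triple $(B,0,0)$ in the set $\cN$ for the pair $(1,1)$. In either case, the claim shows that $X$ is a limit of free extreme points.

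For (2), we check that $\cG\subseteq\cN^s$. Given a triple in $\cG$, let $I-\Pi$ be the orthogonal projection onto the smallest $B$-invariant subspace containing the range of $w$. Then $\Pi w=0$ and $\Pi B=\Pi B\Pi$. In Hilbert--Schmidt norms, the equation $\operatorname{tr}(\Pi\mu)=0$ reads
\[
\|\Pi B\Pi\|_2^2=\|B\Pi\|_2^2+\|\Pi v\|_2^2,
\]
which forces $B\Pi=\Pi B\Pi$. So $\Pi$ commutes with $B$ and with $C=BB^*+ww^*$. Since $w\neq0$, irreducibility gives $\Pi=0$. The same argument applies to $(B^*,w,v)$. Thus $\cG$ is a nonempty open subset of $\cN^s$. The unitary equivalence classes in (2) are the orbits of $U(n)\times U(p)\times U(q)$ on $\cG$, and every stabilizer is the same circle of scalars. They form a manifold of dimension $n^2+2n(p+q)-(n^2+p^2+q^2-1)$. This is largest when $p+q=r$ and $|p-q|\leq1$.
\end{proof}

This gives the optimal form of Theorem \ref{thm:dense} in three variables.

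\begin{corollary}
For $X\in\cD_{F^{[3]}}(n)$ and a unit vector $u\in\RR^3$, the point $X\oplus uI_{3n}$ is a limit of free extreme points at level $4n$. If $L(X)\succ0$, then $X$ is not a direct summand of a limit of free extreme points at any smaller level.
\end{corollary}

\begin{proof}
We have $\dim\ker L(uI_{3n})=6n=\frac32\cdot4n$, so Theorem \ref{thm:closure} applies. For the second statement, $F$ is unitarily equivalent to $-F$, so the spectrum of $\Lambda(Z)$ is symmetric, with multiplicities. If $X\oplus Z$ is a limit of free extreme points at level $N$, it follows that $3N/2\leq\dim\ker L(Z)\leq2(N-n)$. Hence $N\geq4n$.
\end{proof}

\section{Operator system properties}\label{sec:opsys}

\begin{definition}
Let $\cC_g$ be the universal unital $C^*$-algebra generated by self-adjoint $x_1,\dots,x_g$ with $L(x)\succeq0$. The \textbf{operator system of the spin ball} is $\cS_g=\spn\{1,x_1,\dots,x_g\}$.
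\end{definition}

The unital completely positive (UCP) images of $x$ are exactly the self-adjoint tuples $X$ with $L(X)\succeq0$, and each one defines a representation of $\cC_g$. So $\cC_g$ is the maximal $C^*$-cover of $\cS_g$, introduced by Kirchberg and Wassermann \cite{KW}. If $X$ is maximal, then Stinespring's theorem shows that this representation is the only UCP map on $\cC_g$ sending $x$ to $X$. In particular, free extreme points are boundary representations, and they factor through the $C^*$-envelope \cite{Arv}.

\begin{corollary}\label{cor:envelope}
Let $g\geq3$. For every noncommutative polynomial $f$,
\[
\|f(x)\|_{\cC_g}=\sup_{X\in\cD_F}\|f(X)\|=\sup_{X\in\free\cD_F}\|f(X)\| .
\]
Consequently, the $C^*$-envelope of $\cS_g$ is its maximal $C^*$-cover $\cC_g$.
\end{corollary}

\begin{proof}
The first equality holds because an operator tuple with $L(X)\succeq0$ is the strong limit of its finite-dimensional compressions, which lie in $\cD_F$. The second follows from Theorem \ref{thm:dense}. So the quotient map from $\cC_g$ onto the $C^*$-envelope is isometric.
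\end{proof}

By comparison, the $C^*$-envelope of $\cS_2$ is the algebra of continuous functions on the circle.

We turn to exactness, writing $\otimes$ for the minimal tensor product. A finite-dimensional operator system $\cS$ is \textbf{$1$-exact} if, for every unital $C^*$-algebra $\cR$ and ideal $\cI$, the canonical map $(\cS\otimes\cR)/(\cS\otimes\cI)\to\cS\otimes(\cR/\cI)$ is a complete order isomorphism \cite{KPTT}. Define the dilation scales
\[
\theta_g(k)=\inf\{\theta\geq1:\cD_{F^{[g]}}\subseteq\theta\cdot\mconv(\cD_{F^{[g]}}(k))\}.
\]
They are nonincreasing in $k$, and nondecreasing in $g$ by (F2). By \cite[Theorem 3.7 and Corollary 3.9]{PP}, $\cS_g$ is $1$-exact if and only if $\mconv(\cD_F(k))$ converges to $\cD_F$ in Hausdorff distance, uniformly over all levels. The set $\cD_F$ is bounded, and each $\mconv(\cD_F(k))$ contains all self-adjoint tuples with $\|X_i\|\leq1/g$. So this condition is equivalent to $\theta_g(k)\to1$.

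The next proof is modeled on the argument for systems spanned by unitaries in \cite[Corollary 9.6]{KPTT}, with maximality in place of unitarity. Unique extension properties are used in a similar way in \cite{Har,Sch}.

\begin{theorem}\label{thm:exact}
There is $\delta>0$ such that $\theta_g(k)\geq1+\delta$ for all $g\geq3$ and $k\geq1$. For every $g\geq3$, the operator system $\cS_g$ is not $1$-exact, and $\spn\{I,F_1,\dots,F_g\}$ does not have the lifting property.
\end{theorem}

\begin{proof}
Let $u_1,u_2$ be the generators of the full group $C^*$-algebra $C^*(\mathbb F_2)$, and let
\[
S=\operatorname{diag}(1,2,3,4)+i\begin{bmatrix}0&1&1&1\\1&0&u_1&u_2\\1&u_1^*&0&0\\1&u_2^*&0&0\end{bmatrix}.
\]
Then $S$ is invertible, as its real part is at least $I$, and it generates $M_4(C^*(\mathbb F_2))$. Proposition \ref{prop:shift} with $n=4$ gives a surjective $*$-homomorphism
\[
\pi:\cC_3\to\cB:=M_{16}(C^*(\mathbb F_2)),\qquad\pi(x)=X(S).
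\]
Up to unitary equivalence, a unital representation $\sigma$ of $\cB$ sends $X(S)$ to $X(S')$ for an invertible operator $S'$. Hence $\sigma(\pi(x))$ is maximal for every such $\sigma$. The algebra $C^*(\mathbb F_2)$ has the lifting property \cite[Theorem 13.1.3]{BO}, and this property passes to matrix algebras \cite{Kir}. So there is a UCP map $\ell:\cB\to\cC_3$ with $\pi\circ\ell=\mathrm{id}$.

Suppose that $\cS_3$ is $1$-exact. Given $\cI\subseteq\cR$, represent $\mathcal Q=(\cB\otimes\cR)/(\cB\otimes\cI)$ faithfully and unitally on $H$. This gives commuting representations $\sigma$ of $\cB$ and $\tau$ of $\cR/\cI$. By $1$-exactness, $a\otimes r\mapsto\sigma(\pi(a))\tau(r)$ is UCP on $\cS_3\otimes(\cR/\cI)$. Extend it to a UCP map $\Psi:\cC_3\otimes(\cR/\cI)\to B(H)$. Maximality gives $\Psi(a\otimes1)=\sigma(\pi(a))$ for all $a\in\cC_3$. Both tensor factors then lie in the multiplicative domain of $\Psi$, so $\Psi(a\otimes r)=\sigma(\pi(a))\tau(r)$ for all $a\in\cC_3$. Thus $\Psi\circ(\ell\otimes\mathrm{id})$ is a contractive left inverse of the canonical map $\mathcal Q\to\cB\otimes(\cR/\cI)$. This makes $\cB$ exact, whereas $C^*(\mathbb F_2)$ is not exact \cite{Was}.

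So $\cS_3$ is not $1$-exact, and $\delta=\inf_k\theta_3(k)-1$ is positive. Since $\theta_g(k)\geq\theta_3(k)$, no $\cS_g$ with $g\geq3$ is $1$-exact. Finally, a map $\phi:\cS_g\to M_n$ is completely positive if and only if $\widehat L(\phi(1),\phi(x))\succeq0$. Hence $\spn\{I,F_1,\dots,F_g\}$ is the dual of $\cS_g$. A finite-dimensional operator system is $1$-exact if and only if its dual has the lifting property \cite[Theorem 6.6]{Kav}, which gives the last assertion.
\end{proof}

This proof gives no numerical value for $\delta$, but the growth in $g$ can be found by known methods. The upper bound below is in the spirit of the ball dilations of \cite[\S9]{DDSS}, and the lower bound uses the random matrix technique of Junge and Pisier \cite{JP}.

\begin{theorem}\label{thm:scale}
For all $g\geq2$ and $k\geq1$, we have $\sqrt g/4\leq\theta_g(k)\leq\sqrt g$.
\end{theorem}

\begin{proof}
For $X\in\cD_F$ and $u\in\{\pm1\}^g$, let $E_u=2^{-g-1}(I+\sum_iu_iX_i)^2$. Then $\sum_uu_iE_u=X_i$, and $\sum_uE_u=\frac12(I+\sum_iX_i^2)\preceq I$ by (F3). So $X/\sqrt g$ is a matrix convex combination of $0$ and the points $u/\sqrt g\in\ball g$. This proves the upper bound.

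Let $Y=Y^{(N)}$ be a tuple of $g$ independent $N\times N$ GUE matrices, scaled so that $N^{-1}\operatorname{Tr}Y_i^2\to1$ almost surely. For a fixed tuple $A$ of self-adjoint matrices, the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT} gives, almost surely,
\[
\limsup_N\Big\|\sum A_i\otimes Y_i\Big\|\leq\Big\|\sum A_i\otimes s_i\Big\|\leq2\Big\|\sum A_i^2\Big\|^{1/2}.
\]
Here the $s_i$ are free semicirculars, and the second inequality follows by writing each as a creation operator plus its adjoint. Put
\[
a_N=\|\Lambda(Y)\|,\qquad b_N=\max_{Z\in\cD_F(k)}\Big\|\sum Z_i\otimes Y_i\Big\| .
\]
Almost surely $\limsup a_N\leq2\sqrt g$. Also $\limsup b_N\leq2$, by (F3), the compactness of $\cD_F(k)$, and the boundedness of $\|Y_i\|$. As $F$ is real, $\overline Y/a_N\in\cD_F$. If $\cD_F\subseteq\theta\cdot\mconv(\cD_F(k))$, then $\overline Y/(\theta a_N)$ is a compression of a direct sum of points of $\cD_F(k)$. Testing on the vector $N^{-1/2}\sum_je_j\otimes e_j$, we obtain
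\[
N^{-1}\sum_i\operatorname{Tr}Y_i^2\leq\Big\|\sum\overline{Y_i}\otimes Y_i\Big\|\leq\theta a_Nb_N .
\]
Letting $N\to\infty$ gives $g\leq4\theta\sqrt g$.
\end{proof}

\subsection{Open questions}

We have found the order of the dilation scales, but not their values.

\begin{question}
What are $\theta_3(1)$ and $\inf_k\theta_3(k)$? Does $\theta_g(1)/\sqrt g$ converge, and if so, to what?
\end{question}

Theorem \ref{thm:closure} depends on the fact that \eqref{eq:moment} is a moment map equation, and we have not proved an analogue in more variables.

\begin{question}
For $g\geq4$, what are the closure and the dimension of $(\free\cD_{F^{[g]}})(n)$?
\end{question}

\end{document}
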